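# The center determines a multiplicative gerbe up to Morita equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two multiplicative gerbes over second countable locally compact groups are Morita equivalent if and only if their Drinfeld centers are braided equivalent. Moreover, every braided equivalence of centers is induced by a Morita equivalence. The gerbes equivalent to a given one are obtained by dualizing along an abelian group which need only be dense in a normal subgroup. The bimodules are built from twisted group algebras, such as noncommutative tori. These dualities are not generated by Pontrjagin duality: we construct two gerbes over extensions of $S_3$ by an eight-dimensional torus which have equivalent centers but are not connected by any chain of Pontrjagin dualities.

## Introduction

A multiplicative gerbe $\langle G,\omega\rangle$ is a central extension of a group $G$ by the groupoid $U(1)[1]$. Over a compact Lie group it is classified by $H^4(BG,\mathbb Z)$, the group of levels of Chern–Simons theory. Its linearization is a tensor category $\mathrm{Hilb}(G,\omega)$ [MS, JLTWZ]. The Drinfeld center $\mathcal Z(G,\omega)$ of this category has been proposed as the three-dimensional field theory attached to a continuous symmetry with anomaly $\omega$ [JLTWZ]. When do two gerbes, possibly over different groups, have the same center?

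For finite groups the answer is known. Etingof, Nikshych and Ostrik proved that fusion categories have braided equivalent centers exactly when they are Morita equivalent [ENO1, ENO2]; see [SY] for finite tensor categories. Naidu and Uribe showed that a Morita equivalence of pointed fusion categories replaces a normal abelian subgroup by its dual [Na, Ur]. Naidu and Nikshych recovered this subgroup from a Lagrangian subcategory of the center [NN].

Blanco, Uribe and Waldorf carried the construction over to topological groups [BUW]. They defined fibrewise Pontrjagin dual gerbes and showed that these are Morita equivalent and have equivalent centers. They conjectured that every Morita equivalence arises in this way, and left the classification open.

In this work we solve the classification problem for all second countable locally compact groups and all measurable 3-cocycles. We represent gerbes on von Neumann algebras, whereas [BUW] represent them on gerbes over spaces. We define Morita equivalence by the double commutant condition. Our main result, Theorem 5.2, says that the following are equivalent:

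- **(a)** $\langle G,\omega\rangle$ and $\langle H,\eta\rangle$ are Morita equivalent;
- **(b)** $\mathcal Z(G,\omega)$ and $\mathcal Z(H,\eta)$ are braided equivalent;
- **(c)** $\langle H,\eta\rangle$ is the dual of $\langle G,\omega\rangle$ along a pair $(A,L)$.

Here $A\subset G$ is a closed normal abelian subgroup, and $L$ is an invariant Lagrangian subgroup of the group of invertible objects of $\mathcal Z(A,\omega)$, whose image in $A$ is dense. The group $H$ is an extension of $G/A$ by $\widehat L$. We also show that every braided equivalence in (b) comes from a Morita equivalence.

When $L\to A$ is bijective, (c) is Pontrjagin duality. In general $L$ is only dense in $A$, and the bimodule need not be of type I. This possibility cannot be avoided. Theorem 4.6 gives gerbes over compact Lie groups which have equivalent centers but are not connected by any chain of Pontrjagin dualities, even if non-central subgroups and non-compact intermediate groups are allowed. The conjecture of [BUW] therefore fails in our setting, and it fails for any notion of Morita equivalence of which the center is a complete invariant. It does hold for connected semisimple Lie groups (Corollary 5.3).

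The proofs for finite groups use dimension counts and dual objects, which are not available here. Our substitute is Theorem 3.3, which trivializes $\omega$ on an abelian group that *covers* $A$. It is an analogue of the statement in algebraic surgery that a formation is a boundary [Ra]. Section 2 follows the strategy of [NN], and Proposition 4.3 uses Rieffel's Heisenberg modules [Ri]. Interfaces between incommensurable lattices have appeared in physics for the compact boson [ACGHP], where they are composites of two Pontrjagin dualities.

In §1 we define representations and Morita equivalence, and in §2 we describe the Lagrangian subcategories of the center. The covering groups are constructed in §3. In §4 we build the dual gerbe and give the example, and in §5 we prove the main theorem. The Appendix, §6, contains two lemmas on symmetric structures.

## 1. Multiplicative gerbes and their representations

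### 1.1. Conventions

Groups are locally compact and second countable unless they are called Polish. Hilbert spaces are separable and von Neumann algebras have separable preduals. Functors are normal $*$-functors, and structural isomorphisms are unitary.

We use the following facts without comment. Borel homomorphisms of Polish groups are continuous, and continuous surjective homomorphisms are open and have Borel sections. An extension of locally compact groups given by a Borel cocycle is locally compact [Ma]. Borel cochains and cochains defined almost everywhere compute the same cohomology [Mo].

### 1.2. Gerbes and their centers

A *multiplicative gerbe* $\langle G,\omega\rangle$ is a group with a normalized Borel 3-cocycle $\omega\colon G^3\to U(1)$. The classes of these cocycles form the Segal–Mitchison cohomology group used in [BUW], by [AM, Thm. E]. An isomorphism of gerbes is an isomorphism of groups together with a Borel 2-cochain relating the cocycles.

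An object of $\mathrm{Hilb}(G,\omega)$ is a Hilbert space $X$ with a spectral measure $P_X$ on $G$, called the *degree*. Morphisms preserve degrees, degrees multiply under tensor products, and the associator is multiplication by $\omega$. The one-dimensional objects $\delta_g$ form a 2-group. We usually suppress its associators; the scalars hidden in this way are products of values of $\omega$, so they are Borel in all parameters.

Write $R=L^2(G)$, and let $X_0$ denote the space $X$ placed in degree $1$. There is a unitary morphism
$$m_X\colon X\otimes R\to X_0\otimes R,\qquad (m_X\xi)(h)=\xi(g^{-1}h)\ \text{ in degree $g$ of $X$}.\tag{1.1}$$

The *center* $\mathcal Z(G,\omega)$ is the braided category of objects $X$ with natural multiplicative unitaries $Y\otimes X\to X\otimes Y$, called half-braidings. No measurability is imposed on half-braidings or on functors.

### 1.3. Representations

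A *representation* of $\langle G,\omega\rangle$ on a von Neumann algebra $\mathfrak A$ is a tensor functor $\rho$ from $\mathrm{Hilb}(G,\omega)$ to the Hilbert $\mathfrak A$-bimodules with Connes fusion. Its *commutant* $\mathrm{End}_G(\mathfrak A)$ is the tensor category of bimodules equipped with half-braidings for $\rho$, as in [HP].

A *Borel action* consists of Borel maps $\alpha\colon G\to\mathrm{Aut}(\mathfrak A)$ and $u\colon G^2\to U(\mathfrak A)$ with $\alpha_g\alpha_h=\mathrm{Ad}\,u(g,h)\,\alpha_{gh}$, such that $u$ is a monoidal structure on $\delta_g\mapsto L^2(\mathfrak A)_{\alpha_g}$. Integration against $P_X$ extends it to a representation. An *equivariant bimodule* between two Borel actions is a bimodule with a Borel family of unitaries satisfying
$$U_g(a\xi a')=\alpha_g(a)\,U_g\xi\,\alpha'_g(a'),\qquad U_gU_h\xi=u(g,h)\,U_{gh}\xi\,u'(g,h)^*.\tag{1.2}$$

**Lemma 1.1.** *For a Borel action, $\mathrm{End}_G(\mathfrak A)$ is the category of equivariant bimodules. A Borel family satisfying (1.2) almost everywhere agrees almost everywhere with a unique family satisfying it everywhere.*

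*Proof.* Write the second relation as $U_gU_h=w(g,h)U_{gh}$. A Borel family integrates to a half-braiding. Conversely, the value of a half-braiding at $R$ commutes with $L^\infty(G)$, so it is a Borel family $U'_h$. Let $U_g$ be its value at $\delta_g$. Naturality for $m_{\delta_g}$ gives
$$U_g=w(g,h)U'_{gh}U'^*_h\quad\text{for almost all }h.$$
Hence $U_g$ is Borel in $g$. Naturality for $m_Y$ then shows that the value at $Y$ is $\int U_g\,dP_Y(g)$.

If $U'$ satisfies (1.2) almost everywhere, the cocycle identity for $w$ makes the displayed expression essentially independent of $h$, for every $g$. Its value is the required family. ∎

The same argument describes $\mathcal Z(G,\omega)$. Its objects are the $X$ with a Borel family of unitaries $\pi_X(g)$ that conjugate the degree by $g$ and satisfy
$$\pi_X(g)\pi_X(h)=\tau(g,h;P_X)\,\pi_X(gh),$$
where $\tau$ is the transgression of $\omega$ (compare [JLTWZ]). The braiding of $X\otimes Y$ sends $\xi\otimes\xi'$ to $\pi_Y(g)\xi'\otimes\xi$ when $\xi$ has degree $g$. The objects of degree $1$ form the category $\mathrm{Rep}(G)$ of unitary representations.

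### 1.4. Morita equivalence

**Definition 1.2.** A *Morita equivalence* from $\langle G,\omega\rangle$ to $\langle H,\eta\rangle$ is a representation of $\langle G,\omega\rangle$ on some $\mathfrak A$, together with a tensor equivalence $\mathrm{End}_G(\mathfrak A)\simeq\mathrm{Hilb}(H,\eta)^{\mathrm{op}}$, such that the canonical functor from $\mathrm{Hilb}(G,\omega)$ to the commutant of $\mathrm{End}_G(\mathfrak A)$ is an equivalence. Here op reverses the tensor product.

This is the usual notion for fusion categories [Mü], and it is the double dual property of [BUW, §6]. The following argument is standard; see [Sc] and [BUW, §6.2].

**Proposition 1.3.** *A Morita equivalence induces a braided equivalence $\mathcal Z(G,\omega)\to\mathcal Z(H,\eta)$. The image of $Y$ has underlying object $\rho(Y)\in\mathrm{End}_G(\mathfrak A)$.*

*Proof.* The categories $\mathrm{Hilb}(G,\omega)$ and $\mathrm{End}_G(\mathfrak A)$ are each other's commutants. The center of either is therefore the category of bimodules with compatible half-braidings for both. The two braidings are reverse to each other, and passing to op reverses the second one again. ∎

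## 2. Lagrangian subcategories of the center

### 2.1. Metric groups

A *metric group* is an abelian group $E$ with a continuous quadratic form $q\colon E\to U(1)$ whose bicharacter $b(x,y)=q(x+y)/q(x)q(y)$ identifies $E$ with $\widehat E$. A subgroup $L$ is *isotropic* if $q|_L=1$. It is *Lagrangian* if moreover it equals its annihilator $L^\perp$.

Let $A\subset G$ be closed, normal and abelian. On $A$, the quotient $\tau(a',a'';a)/\tau(a'',a';a)$ is the antisymmetrization of $\omega$. It is a character in each variable. We call $A$ *admissible* if it is trivial.

For admissible $A$, let $E=E(A,\omega)$ be the group of one-dimensional objects of $\mathcal Z(A,\omega)$. Its elements are the pairs $(a,\chi)$ with $\chi\colon A\to U(1)$ Borel and
$$\chi(a')\chi(a'')=\tau(a',a'';a)\,\chi(a'a'').$$
Symmetric cocycles on $A$ are coboundaries, so every $a$ occurs, and there is a Borel choice $a\mapsto\chi_a$. We obtain an extension
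$$0\to\widehat A\to E\to A\to0.$$

The group $E$ is abelian, since it is braided by $c_E((a,\chi),(a',\chi'))=\chi'(a)$. The form $q(x)=c_E(x,x)$ is Borel and quadratic, hence continuous. Its bicharacter induces the canonical pairing between $\widehat A$ and $E/\widehat A$. By the five lemma, $E$ is a metric group and $\widehat A$ is Lagrangian. Conjugation gives an action of $G/A$ on $E$ by isometries.

Suppose that $X\in\mathcal Z(G,\omega)$ has degree in $A$. Dividing $\pi_X|_A$ by $\chi_a$ in degree $a$ gives a unitary representation of $A$ commuting with $P_X$. The restriction of $X$ to $\mathcal Z(A,\omega)$ is thus a spectral measure on $E$. Tensor products become convolutions, and the braiding becomes $c_E$.

The support of $X$ in $E$ is invariant. The closure of the orbit of any $x\in E$ is such a support, namely that of the induced object $\int_{G/A}\delta_g\,x\,\delta_g^{-1}$. We write $\mathcal Z_L$ for the subcategory of objects with degree in $A$ and support in $L\subset E$.

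**Definition 2.1.** A *duality datum* for $\langle G,\omega\rangle$ is an admissible subgroup $A$ together with a $G$-invariant Lagrangian subgroup $L\subset E(A,\omega)$ whose image in $A$ is dense. Density is equivalent to $L\cap\widehat A=0$.

### 2.2. Tori

For a torus $T=V/\Lambda$, the group $H^3(T,U(1))$ consists of the integral quadratic forms $Q$ on $\Lambda$, called *levels* [Ga, Thm. 4.1]. The group $E(T,\omega)$ is computed in [We, Prop. 4.1]; see also [FHLT]. We need the following consequence, for a suitable choice of the sign of $Q$.

The map $V\to T$ has a unique homomorphic lift $V\to E(T,\omega)$, and on this lift $q=e^{2\pi iQ}$. Its restriction to $\Lambda$ is the map $\Lambda\to\widehat T$ given by the bilinear form of $Q$. Uniqueness holds even without continuity, since $V$ is divisible and $\widehat T$ is a lattice. If $Q$ is unimodular, then $E(T,\omega)=V$ and $\widehat T=\Lambda$.

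### 2.3. Classification

A full subcategory of a braided category is *Lagrangian* if it consists of exactly those objects that have trivial double braiding with all of its objects. The formula for the braiding shows that $\mathrm{Rep}(G)\subset\mathcal Z(G,\omega)$ is Lagrangian.

**Proposition 2.2.** *Let $\mathcal L\subset\mathcal Z(G,\omega)$ be a Lagrangian subcategory which is braided equivalent to $\mathrm{Rep}(H)$ for some group $H$. Then $\mathcal L=\mathcal Z_L$ for a duality datum $(A,L)$.*

*Proof.* Let $X,Y\in\mathcal L$. On bidegree $(g,h)$, the double braiding changes the second degree into $ghg^{-1}$. So almost all pairs of degrees commute, and by continuity the supports of $P_X$ and $P_Y$ commute. The closed subgroup $A$ generated by the supports of all objects of $\mathcal L$ is therefore abelian and normal.

The triviality of the double braiding now reads
$$\Big(\int\pi_X(a')\otimes dP_Y(a')\Big)\Big(\int dP_X(a)\otimes\pi_Y(a)\Big)=1.$$
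The second factor commutes with $P_X'\otimes1$, where $P_X'$ is the commutant of the spectral measure. Hence $\pi_X(a')$ commutes with $P_X'$ for $P_Y$-almost every $a'$.

The map $a'\mapsto\mathrm{Ad}\,\pi_X(a')$ is a Borel, hence continuous, action of $A$ on $P'_X$. Its kernel contains the support of every $Y\in\mathcal L$, so the action is trivial. The operators $\pi_X(a')$, $a'\in A$, thus lie in the abelian algebra $P_X''$ and commute with each other. It follows that the antisymmetrization of $\omega$ is trivial on $\mathrm{supp}(P_X)\times A\times A$ for every $X\in\mathcal L$. So $A$ is admissible.

Let $L\subset E(A,\omega)$ be the closed subgroup generated by the supports in $E$ of the objects of $\mathcal L$. It is invariant and has dense image in $A$. The double braiding is multiplication by $b$, so $L\subset L^\perp$. Every object of $\mathcal Z_{L^\perp}$ centralizes $\mathcal L$ and hence belongs to it. Using the induced objects, we get $L^\perp=L$ and $\mathcal L=\mathcal Z_L$.

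Finally, $q|_L$ is a character with values $\pm1$. Change the sign of $c_E(x,y)$ whenever $q(x)=q(y)=-1$. By Lemma 6.1, the resulting braided structure on $L$ splits. This gives a faithful tensor functor from $\mathcal L\simeq\mathrm{Rep}(H)$ to Hilbert spaces. For $Y$ supported in $\{q=-1\}$, it takes the braiding of $Y\otimes Y$ to minus the flip. Lemma 6.2 gives $Y=0$, so $q|_L=1$. ∎

## 3. Polarizations

Fix a duality datum $(A,L)$ and put $E=E(A,\omega)$.

Let $\iota\colon S\to A$ be a continuous surjective homomorphism of abelian groups, with kernel $\Sigma$. Suppose we are given a Borel monoidal structure on $s\mapsto\delta_{\iota(s)}$, that is, a trivialization of $\iota^*\omega$. The commutativity of $S$ then yields a braiding $c(s,t)$ for $\iota^*\omega$, with $c(s,s)=1$.

By the hexagon identities, $j(\sigma)=c(\sigma,\cdot)$ defines a continuous homomorphism $j\colon\Sigma\to\widehat S$. If $l\in S$ is annihilated by $j(\Sigma)$, then $c(\cdot,l)$ descends to $A$ and is a half-braiding for $\delta_{\iota(l)}$. We obtain a continuous homomorphism $j(\Sigma)^\perp\to E$ with isotropic image. It is injective whenever $j$ is.

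**Definition 3.1.** These data are a *polarization* of $(A,L)$ if $j$ is injective with closed image and $j(\Sigma)^\perp$ is mapped onto $L$. We then identify $L$ with $j(\Sigma)^\perp\subset S$.

To construct polarizations we work in $\Xi=E\oplus E$, with the form $q(x)/q(y)$. Let $\Delta$ be the diagonal, and put $d(x,y)=x-y$ and $M=\widehat A\oplus L$. The subgroup $M$ is Lagrangian.

**Lemma 3.2.** *There is a Lagrangian subgroup $\Pi\subset\Xi$ such that $\Pi+M$ is closed and $d(\Pi)$ is open in $E$.*

*Proof.* The group $E$ has an open subgroup $V\times C$, with $V$ a vector group and $C$ compact. The map $C\to\widehat C$ given by $b$ has finite image, and on its kernel $q$ is a character with values $\pm1$. So $C$ has an open isotropic subgroup $I$.

The subgroup $I^\perp$ is open in $E$ and contains $V$, and $V$ is open in the metric group $I^\perp/I$. Self-duality forces $I^\perp/I$ to be an orthogonal sum $V\oplus F$ with $F$ finite. On $V$ we have $q=e^{2\pi iQ}$ for a nondegenerate real form $Q$.

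Let $J\subset I^\perp\oplus I^\perp$ be the preimage of the diagonal of $F\oplus F$. It is compact and isotropic, $J^\perp$ is open in $\Xi$, and $J^\perp/J=V\oplus V$ with the split form $Q\oplus-Q$. Since $J$ is compact,
$$\big((M\cap J^\perp)+J\big)^\perp=(M+J)\cap J^\perp=(M\cap J^\perp)+J.$$
Hence the image $M_0$ of $M\cap J^\perp$ in $V\oplus V$ is Lagrangian.

The identity component $N$ of $M_0$ is an isotropic subspace, and $M_0/N$ is an even unimodular lattice of signature zero in $N^\perp/N$. Such a lattice is a sum of hyperbolic planes [Se, Ch. V]. So $V\oplus V$ has a hyperbolic basis $e_1,\dots,e_n,f_1,\dots,f_n$ with
$$M_0=\sum_{i\le k}\mathbb Re_i+\sum_{i>k}(\mathbb Ze_i+\mathbb Zf_i).$$

Let $D$ be the intersection of the diagonal of $V\oplus V$ with the span of all the $e_i$. Choose indices such that the corresponding $e_i$ span a complement of $D$ in this span. Let $W$ be spanned by these $e_i$ and by the $f_i$ with the remaining indices. Then $W$ is Lagrangian and $W+M_0$ is closed.

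A vector of $W$ on the diagonal is orthogonal to $D$ and to the chosen $e_i$, hence to all $e_i$. It therefore lies in $D\cap W=0$. Thus $d(W)=V$.

Let $\Pi\subset J^\perp$ be the preimage of $W$. It is Lagrangian. The subgroup $\Pi+M$ meets the open subgroup $J^\perp$ in the preimage of $W+M_0$, so it is closed. Finally, $d(\Pi)$ contains $I$ and maps onto $V$ modulo $I$, so it is open. ∎

**Theorem 3.3.** *Every duality datum has a polarization.*

*Proof.* Put $S'=\Pi\times L$. For $s=(x,y,l)\in S'$, let $\varepsilon(s)=x-y+l\in E$, and let $\iota'(s)$ be its image in $A$. The map $\iota'$ is onto, because $d(\Pi)$ is open and $L$ is dense in $A$. Define a braiding for $\iota'^*\omega$ by
$$c(s,s')=c_E(\varepsilon(s),\varepsilon(s'))\;b(y-l,\;x'-y').$$
Since $L$ and $\Pi$ are isotropic,
$$c(s,s)=q(x-y)\,b(y,x-y)=q(x)/q(y)=1.$$

Let $\sigma=(x,y,l)\in\ker\iota'$ and put $z=y-l$. Then $\varepsilon(\sigma)\in\widehat A$, so $c(\sigma,s')=b(z,x'-y')$. This character is trivial on the factor $L$. As a character of $\Pi$, it is the class of $(z,z)$ in $\Xi/\Pi=\widehat\Pi$.

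Since $(z,z)=(x,y)-(\varepsilon(\sigma),l)$, the elements $(z,z)$ that occur are exactly those of $\Delta\cap(\Pi+M)$. Their classes form the intersection of $(\Delta+\Pi)/\Pi$ with $(\Pi+M)/\Pi$. Both subgroups are closed, by Lemma 3.2 and the equality $\Delta+\Pi=d^{-1}(d(\Pi))$. So $\sigma\mapsto c(\sigma,\cdot)$ has closed image.

Let $S$ be the quotient of $S'$ by the kernel of this last map. Both $\iota'$ and $c$ descend to $S$. By Lemma 6.1, $c$ comes from a Borel monoidal structure. The map $j$ is now injective with closed image.

For $l\in L$ we have $c(s,(0,0,l))=c_E(\varepsilon(s),l)$. Hence $(0,0,l)$ lies in $j(\Sigma)^\perp$ and maps to $l$. The image of $j(\Sigma)^\perp$ is isotropic and contains the Lagrangian subgroup $L$, so it equals $L$. ∎

## 4. Duality on multiplicative gerbes

### 4.1. The abelian case

Fix a polarization of $(A,L)$. The unitaries $\delta_1\to\delta_{\iota(\sigma)}$, for $\sigma\in\Sigma$, form a central extension $\widetilde\Sigma$ of $\Sigma$ by $U(1)$. We write $w_\sigma$ for any element over $\sigma$. The group $S$ acts on $\widetilde\Sigma$ by conjugation. After replacing $j$ by $-j$ if necessary, this action is
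$$\alpha_s(w_\sigma)=j(\sigma)(s)\,w_\sigma.$$
We have $\alpha_\sigma=\mathrm{Ad}\,w_\sigma$, and the crossed module $\widetilde\Sigma\to S$ presents the gerbe $\langle A,\omega\rangle$.

Let $\mathfrak B$ be the twisted group von Neumann algebra generated by the $w_\sigma$ on $L^2(\Sigma)$. The crossed module acts on it, which gives a Borel action of $\langle A,\omega\rangle$. The radical of the commutator pairing of $\widetilde\Sigma$ is $\Sigma\cap L$. This subgroup embeds into $\widehat A\cap L=0$, so $\mathfrak B$ is a factor.

The dual group $\widehat S$ acts on $\mathfrak B$ by
$$\beta_\chi(w_\sigma)=\chi(\sigma)^{-1}w_\sigma.$$
The pairing $j(\sigma)(\sigma')$ is alternating, so $\beta_{j(\sigma)}=\mathrm{Ad}\,w_\sigma$. Thus $\widetilde\Sigma\to\widehat S$ is a second crossed module. It presents a gerbe $\langle B,\zeta\rangle$ acting on $\mathfrak B$, where
$$B=\widehat S/j(\Sigma)=\widehat L\cong E/L.$$
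Both $S$ and $\widehat S$ map onto $\widehat\Sigma$. We will use this through the following form of Fell absorption.

**Lemma 4.1.** *Let $\pi$ be a representation of $\widetilde\Sigma$ in which $U(1)$ acts by scalars, commuting with an abelian von Neumann algebra $\mathcal N$. Suppose that a Borel family of unitaries commuting with $\mathcal N$ conjugates $\pi$ into $\chi\pi$, for $\chi\in\widehat\Sigma$. Then $\pi$ and $\mathcal N$ generate a normal representation of $\mathfrak B\,\bar\otimes\,\mathcal N$.*

*Proof.* Let $\lambda$ and $\tilde\lambda$ be the ordinary and the twisted regular representation of $\Sigma$. Then $\pi\otimes1\cong\int\chi\pi\,d\chi\cong\pi\otimes\lambda\cong1\otimes\tilde\lambda$, through unitaries commuting with $\mathcal N$. ∎

**Proposition 4.2.** *The two actions on $\mathfrak B$ commute, and they induce equivalences*
$$\mathrm{Hilb}(B,\zeta)\simeq\mathrm{End}_A(\mathfrak B),\qquad\mathrm{Hilb}(A,\omega)\simeq\mathrm{End}_B(\mathfrak B).$$
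*For an object of $\mathcal Z(A,\omega)$, the degree of the corresponding object of $\mathrm{Hilb}(B,\zeta)$ is the image of its spectral measure under $E\to E/L=B$.*

*Proof.* An $A$-equivariant bimodule is a bimodule with a unitary representation $U$ of $S$ that implements $\alpha$ on both sides and satisfies $U_\sigma\xi=w_\sigma\xi w_\sigma^*$. The bimodule $L^2(\mathfrak B)_{\beta_\chi}$ with $U_s=\chi(s)\alpha_s$ is an example. Right multiplication by $w_\sigma^*$ is an equivariant isomorphism from the example for $\chi$ to the one for $\chi+j(\sigma)$. So $\langle B,\zeta\rangle$ acts by equivariant bimodules.

In any equivariant bimodule, the right action is determined by the left action and by $U$. The left action of $w_\sigma$ translates the spectral measure of $U$ on $\widehat S$ by $j(\sigma)$. Since $j$ is a closed embedding, $\Sigma$ acts freely and properly on $\widehat S$. By Mackey's imprimitivity theorem, such systems are equivalent to Hilbert spaces with a spectral measure on $B$. The point $[\chi]$ corresponds to the example above. This is the first equivalence, and exchanging $S$ and $\widehat S$ gives the second.

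Under the first equivalence, the degree is the spectral measure of $U|_L$. In the crossed module, an element $x\in E$ is represented by some $s\in S$ with a half-braiding $\chi\in\widehat S$. Each $l\in L$ is represented by $l$ with the trivial half-braiding, so $b(x,l)=\chi(l)$. Since $\alpha_l$ is the identity, $U_l$ acts on $\rho(x)$ by $b(x,l)$, up to an inversion which we absorb into the identification $B=E/L$. The last claim follows by integration. ∎

**Proposition 4.3.** *The algebras $\mathfrak B,\mathfrak B'$ of two polarizations of $(A,L)$ are related by an invertible $A$-equivariant bimodule.*

*Proof.* Consider pairs $(s,s')\in S\times_AS'$ together with a unitary $\delta_{\iota(s)}\to\delta_{\iota'(s')}$. They form a central extension of $S\times_AS'$ by $U(1)$, whose commutator pairing is, up to inversion,
$$\kappa\big((s,s'),(t,t')\big)=c(s,t)/c'(s',t').$$
The extension contains $\widetilde\Sigma$ and $\widetilde\Sigma'$, the latter with $U(1)$ inverted. These subgroups commute, and $(s,s')$ acts on them by $\alpha_s$ and $\alpha'_{s'}$. A representation of the extension, with $U(1)$ acting by scalars, is therefore an equivariant bimodule as soon as its two restrictions are normal.

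The diagonal copy of $L$ lies in the radical of $\kappa$, because $c(\cdot,l)$ and $c'(\cdot,l)$ are both the half-braiding of $l\in E$. Choose a splitting of the extension over $L$, and divide by it. We obtain a central extension of $D=(S\times_AS')/L$.

The groups $\Sigma$ and $\Sigma'$ are closed in $D$. The pairing $\kappa$ identifies $D/\Sigma=S'/L$ with $\widehat{\Sigma'}$, and $D/\Sigma'=S/L$ with $\widehat\Sigma$. By the five lemma, it identifies $D$ with $\widehat D$. The Stone–von Neumann–Mackey theorem [BK] now says that the twisted regular representation $\lambda$ of $D$ is a multiple of an irreducible representation $X$. Lemma 4.1 shows that $X$ is an equivariant $\mathfrak B$–$\mathfrak B'$ bimodule.

Let $\varrho$ be the right regular representation commuting with $\lambda$. By the imprimitivity theorem, $\lambda(\Sigma)'$ is generated by $\varrho(D)$ and $L^\infty(D/\Sigma)$. The characters of $D/\Sigma$ are, up to scalars, the operators $\lambda(\sigma')\varrho(\sigma')$ with $\sigma'\in\Sigma'$. Hence
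$$\lambda(\Sigma)'=\lambda(\Sigma')''\,\bar\otimes\,\varrho(D)''.$$
The two factors acting on $X$ are thus each other's commutants, and $X$ is invertible. ∎

### 4.2. The induced representation

Let $K=G/A$, choose a Borel section $r\colon K\to G$, and put
$$\mathfrak A=L^\infty(K)\,\bar\otimes\,\mathfrak B\,\bar\otimes\,B(\ell^2).$$
Write $g\,r(k)=r(gk)\,a(g,k)$. We let $g$ map the fibre over $k$ to the fibre over $gk$ by the action of $a(g,k)$. The associators of the 2-group make this a Borel action of $\langle G,\omega\rangle$. Its modules may be pictured as $\int_K\delta_{r(k)}\otimes_A N_k$, with $N_k$ a $\mathfrak B$-module.

An $A$-equivariant bimodule $X$ induces a $G$-equivariant bimodule $L^2(K)\otimes X$. In particular, $\langle B,\zeta\rangle$ acts on $\mathfrak A$ by $G$-equivariant bimodules. Call a bimodule *diagonal* if the left and right actions of the center $L^\infty(K)$ agree.

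**Lemma 4.4.**

1. *The functor $\mathrm{Hilb}(B,\zeta)\to\mathrm{End}_G(\mathfrak A)$ is an equivalence onto the diagonal bimodules.*
2. *Let $H$ be an extension of $K$ by $B$. Suppose that the action of $\langle B,\zeta\rangle$ extends to a Borel action of a gerbe $\langle H,\eta\rangle$ by $G$-equivariant bimodules, covering the right translations of $K$. Then $\mathrm{Hilb}(H,\eta)\to\mathrm{End}_G(\mathfrak A)$ and $\mathrm{Hilb}(G,\omega)\to\mathrm{End}_H(\mathfrak A)$ are equivalences.*

*Proof.* (1) On the fibre over $k$, the gerbe $\langle A,\omega\rangle$ acts through conjugation by $\delta_{r(k)}^{-1}$. This is an automorphism of the gerbe, depending on $k$ in a Borel way. A diagonal $A$-equivariant bimodule is therefore an $A$-equivariant $\mathfrak B$-bimodule with a commuting normal action of $L^\infty(K)$.

By Proposition 4.2, such a bimodule corresponds to a Hilbert space $\mathcal X$ with a spectral measure on $K\times B$, absolutely continuous on $K$. The point $(k,p)$ stands for the fibre over $k$ of the bimodule $\delta_p$.

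Each $\delta_p$ is $G$-equivariant. Comparing with these equivariant structures, we see that an extension of the equivariance from $A$ to $G$ is the same as a unitary representation of $G/A$ on $\mathcal X$ which translates $K$ and fixes $B$. By imprimitivity, $\mathcal X=L^2(K)\otimes\mathcal X_1$ with $\mathcal X_1\in\mathrm{Hilb}(B,\zeta)$, and the morphisms are those of $\mathcal X_1$.

(2) Let $X\in\mathrm{End}_G(\mathfrak A)$. The two actions of the center give a spectral measure on $K\times K$. Its image $N$ under $(k,k')\mapsto k^{-1}k'$ consists of endomorphisms of $X$ in $\mathrm{End}_G(\mathfrak A)$. Let $\mathcal N$ be the von Neumann algebra generated by $N$.

We claim that $\mathcal N$ and the right action of $\mathfrak A$ generate a normal representation of $\mathcal N\,\bar\otimes\,\mathfrak A^{\mathrm{op}}$. The joint spectral measure of $N$ and the right action of the center is quasi-invariant under translation of the second variable. Its class is therefore that of a product with Haar measure. Over the value $k$ of that variable, the unitaries $U_{r(k)ar(k)^{-1}}$, together with $\widetilde\Sigma$ itself, implement all characters of $\Sigma$. Lemma 4.1 proves the claim.

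Choose a Borel section of $H\to K$. By the claim we may twist the right action on $X$, over each point of the spectrum of $N$, by the corresponding element of $H$, so that $X$ becomes diagonal. The result is still $G$-equivariant, and the operation is reversible.

This identifies $\mathrm{End}_G(\mathfrak A)$ with the category of diagonal equivariant bimodules carrying a spectral measure on $K$. By (1), this is the category of Hilbert spaces with a spectral measure on $B\times K\cong H$. By construction, the identification is inverse to the functor from $\mathrm{Hilb}(H,\eta)$.

The argument is symmetric in $G$ and $H$. Indeed, Proposition 4.2 identifies diagonal $B$-equivariant bimodules with spectral measures on $K\times A$, after the change of variable $a\mapsto r(k)^{-1}ar(k)$. Moreover, each $\delta_g$ is $H$-equivariant, $H$ acts transitively on $K$ with stabilizer $B$, and $\widehat S$ maps onto $\widehat\Sigma$. Repeating the proof gives the second equivalence. ∎

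### 4.3. The dual gerbe

Let $\mathcal H$ be the group of *equivariant automorphisms* of $\mathfrak A$. These are the pairs $(\beta,v)$, with $\beta\in\mathrm{Aut}(\mathfrak A)$ and $v\colon G\to U(\mathfrak A)$ Borel, such that
$$\beta\alpha_g\beta^{-1}=\mathrm{Ad}\,v_g\,\alpha_g,\qquad\beta(u(g,h))=v_g\,\alpha_g(v_h)\,u(g,h)\,v_{gh}^*.$$
Such a $v$ is the same as an equivariant structure on $L^2(\mathfrak A)_\beta$. By Lemma 1.1, $\mathcal H$ is a closed subgroup of the Polish group $L^0(G,U(\mathfrak A))\rtimes\mathrm{Aut}(\mathfrak A)$, and $v_g$ is jointly Borel on $\mathcal H\times G$.

The homomorphism
$$U(\mathfrak A)\to\mathcal H,\qquad x\mapsto\big(\mathrm{Ad}\,x,\;x\,\alpha_g(x^*)\big)$$
has kernel $U(1)$. Call its image $\mathrm{Inn}$. Since $\mathfrak A$ is properly infinite, $\mathcal H/\mathrm{Inn}$ is the group of isomorphism classes of invertible objects of $\mathrm{End}_G(\mathfrak A)$.

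An element of $\mathcal H$ acts on the center by a right translation. This defines a continuous homomorphism $\mathcal H\to K$. We show that it is onto.

Let $g\in G$. Conjugating the polarization by $\delta_g$ gives a polarization of $(A,gL)=(A,L)$, with algebra $\mathfrak B^g$. Right multiplication by $\delta_g$ identifies the representations induced from $\mathfrak B^g$ and from $\mathfrak B$, and it covers a right translation by $g$. Composing it with the bimodule induced from Proposition 4.3 gives an invertible object $X_g\in\mathrm{End}_G(\mathfrak A)$ which covers this translation.

Let $\mathcal H_0$ be the kernel of $\mathcal H\to K$. By Lemma 4.4(1), there is a surjective homomorphism $\mathcal H_0\to B$ with kernel $\mathrm{Inn}$. Its graph is a Borel image of $B\times U(\mathfrak A)$, hence analytic. So the homomorphism is Borel, and therefore continuous. It follows that $\mathrm{Inn}$ is closed, and that the Polish group $H'=\mathcal H/\mathrm{Inn}$ is an extension of $K$ by $B$. In particular, $H'$ is locally compact.

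Choose a Borel section of $\mathcal H\to H'$ extending the given one on $B$. Choose Borel unitaries implementing its failure to be multiplicative, again extending the given ones. Their failure to be associative is a Borel 3-cocycle $\eta'$. We have constructed a Borel action of $\langle H',\eta'\rangle$ as in Lemma 4.4(2).

Let $\langle H,\eta\rangle$ be the opposite gerbe. We call it the *dual of $\langle G,\omega\rangle$ along $(A,L)$*. By Proposition 4.3, its isomorphism class does not depend on the polarization.

**Theorem 4.5.** *For every duality datum, $\mathfrak A$ is a Morita equivalence from $\langle G,\omega\rangle$ to its dual $\langle H,\eta\rangle$. Moreover:*

1. *$H$ is an extension of $G/A$ by $B=E/L\cong\widehat L$, and conjugation on $B$ is induced by the action of $G$ on $E$.*
2. *The induced equivalence of centers takes $\mathcal Z_L$ into $\mathrm{Rep}(H)$.*
3. *There is a group isomorphism $E\to E(B,\eta)$ which preserves $q$ and lifts $E\to B$.*

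*Proof.* The first assertion is Lemma 4.4(2).

For (1), note that the half-braiding of $x\in E$ makes $\rho(x)$ commute with every $A$-equivariant bimodule, in particular with the one of Proposition 4.3. Right multiplication by $\delta_g$ replaces $x$ by its conjugate. So conjugation by $X_g$ acts on the classes of the $\rho(x)$ as $g$ acts on $E/L$.

For (2), an object of $\mathcal Z_L$ acts on $\mathfrak A$ by a diagonal bimodule. Its fibres are the actions on $\mathfrak B$ of conjugate objects, which are again supported in $L$. By Proposition 4.2, its degree in $B$ is trivial.

For (3), apply Proposition 1.3 to the Morita equivalence of Proposition 4.2, and restrict to invertible objects. ∎

### 4.4. Pontrjagin duality

Suppose that $L\to A$ is bijective. Then $S=L$ is a polarization, by Lemma 6.1. We have $\Sigma=0$, $\mathfrak B=\mathbb C$ and $B=\widehat A$, and the representation is a gerbe over the homogeneous space $K$. In this case we speak of *Pontrjagin duality*. For central $A$ it is the fibrewise duality of [BUW, §5], up to passing to the opposite gerbe. For finite $G$ it is the duality of [Na, Ur].

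Call $\langle G,\omega\rangle$ and $\langle H,\eta\rangle$ *linked* if there are closed normal abelian subgroups $A\subset G$ and $B\subset H$, with $B\cong\widehat A$ and $G/A\cong H/B=:K$, such that $\omega$ and $\eta$ become cohomologous on $G\times_KH$.

Pontrjagin dual gerbes are linked. Indeed, automorphisms of $L^\infty(K)\,\bar\otimes\,B(\ell^2)$ that fix the center are inner. The action of $G\times H$ can therefore be perturbed into an action by translations. This trivializes $\omega/\eta$ with coefficients in the measurable functions on $K$. By Shapiro's lemma [Mo], $\omega/\eta$ is trivial on the stabilizer $G\times_KH$.

### 4.5. An example from $E_8$

Call $\langle G,\omega\rangle$ *definite* if $G$ is a compact Lie group, its identity component is a torus, and the level $Q$ on this torus is positive definite. Let
$$\mathrm{disc}\langle G,\omega\rangle\in\mathbb Q^\times/(\mathbb Q^\times)^2$$
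be the determinant of the bilinear form of $Q$ on the $G$-fixed subspace of $\pi_1(G)\otimes\mathbb Q$.

Any gerbe $\langle H,\eta\rangle$ linked to a definite one is definite and has the same discriminant. To see this, note that $\omega$ is trivial on $A$, so $Q$ vanishes on the Lie algebra of $A$. Hence $A$ and $B$ are finite, and $G\times_KH$ is a finite covering of both $G$ and $H$. This covering identifies the rational fundamental groups, the conjugation actions on them, and the levels.

Let $T=V/\Lambda$ be a maximal torus of the compact group $E_8$. Choose roots $a_1,a_2$ spanning a subsystem $A_2$, and mutually orthogonal roots $b_1,b_2,b_3$ in its orthogonal complement $E_6$. The elements
$$\gamma_1=s_{a_1}s_{a_2},\qquad\gamma_2=s_{a_1}s_{b_1}s_{b_2}s_{b_3}$$
generate a subgroup $\Gamma\cong S_3$ of the Weyl group. Let $G$ be its preimage in the normalizer of $T$. Let $\omega$ be the restriction to $G$ of the positive generator of $H^4(BE_8,\mathbb Z)$. Its level is the $E_8$ form, so $E(T,\omega)=V$.

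There is a rational orthogonal decomposition $V=U\oplus V_-\oplus V_+$. The plane $U$ is spanned by the $a_i$. The space $V_-$ is spanned by the $b_i$, and $\Gamma$ acts on it by the sign character. The fixed subspace $V_+$ also has dimension three. Modulo squares, the three summands have determinants $3$, $2$ and $6$. Thus
$$\mathrm{disc}\langle G,\omega\rangle=6.$$

Choose an isometry $V_+\to V_-$ taking no nonzero rational vector to a rational vector. This excludes only countably many proper submanifolds of the manifold of isometries. Let $f\in O(V)$ be given by this isometry on $V_+$, by its inverse on $V_-$, and by the quarter turn $(\gamma_1-\gamma_1^{-1})/\sqrt3$ on $U$.

Then $f\gamma_1=\gamma_1f$ and $f\gamma_2=-\gamma_2f$. So $L=f(\Lambda)$ is a $\Gamma$-invariant even unimodular lattice, and $L\cap\Lambda=0$. Hence $(T,L)$ is a duality datum. Let $\langle H,\eta\rangle$ be the dual along it.

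By Theorem 4.5(1), $H$ is an extension of $\Gamma$ by $V/L$. By Theorem 4.5(3) and the uniqueness of the lift in §2.2, the level of $\eta$ is again $Q$. The fixed subspace of $L\otimes\mathbb Q$ is the image under $f$ of the rational points of $V_-$. Therefore
$$\mathrm{disc}\langle H,\eta\rangle=2.$$
Since $6/2$ is not a square, we have proved the following.

**Theorem 4.6.** *The gerbes $\langle G,\omega\rangle$ and $\langle H,\eta\rangle$, over extensions of $S_3$ by an eight-dimensional torus, are Morita equivalent and have braided equivalent centers. They are not connected by any finite chain of linked gerbes. In particular, they are not connected by any chain of Pontrjagin dualities.*

In this example, the proof of Theorem 3.3 gives $\Sigma=(\Lambda\oplus L)/\big(W\cap(\Lambda\oplus L)\big)\cong\mathbb Z^8$. So $\mathfrak B$ is the $\mathrm{II}_1$ factor of an eight-dimensional noncommutative torus.

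## 5. Morita equivalence and equivalence of centers

It remains to recover a gerbe from its center together with the subcategory of representations.

**Lemma 5.1.** *Let $\Phi\colon\mathcal Z(H,\eta)\to\mathcal Z(H',\eta')$ be a braided equivalence taking $\mathrm{Rep}(H)$ onto $\mathrm{Rep}(H')$. Then $\Phi$ is isomorphic to the equivalence induced by an isomorphism of gerbes.*

*Proof.* By Lemma 6.2 we may assume that $H'=H$ and that $\Phi$ is the identity on $\mathrm{Rep}(H)$. Let $\lambda\in\mathrm{Rep}(H)$ be the left regular representation.

*Step 1: extension to underlying objects.* Let $X,X'$ be central objects, and let $f\colon X\to X'$ be a morphism of $\mathrm{Hilb}(H,\eta)$. Define
$$\tilde f\colon\lambda\otimes X\to\lambda\otimes X',\qquad(\tilde f\xi)(h)=\pi_{X'}(h)\,f\,\pi_X(h)^{-1}\xi(h).$$
The map $f\mapsto\tilde f$ is a bijection onto the central morphisms that commute with $L^\infty(H)$.

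This last condition says that $1_\lambda\otimes\tilde f$ commutes with the Fell unitary $\lambda\otimes\lambda\to\lambda_0\otimes\lambda$. That unitary is a morphism of $\mathrm{Rep}(H)$, so $\Phi$ preserves the condition. Hence the formula $\widetilde{\Phi(f)}=\Phi(\tilde f)$ extends $\Phi$ fully faithfully to all such $f$.

The extension is monoidal. Indeed, $\widetilde{f\otimes1}=\tilde f\otimes1$, while $\widetilde{1\otimes f}$ is the conjugate of $1\otimes\tilde f$ by the braiding with $\lambda$. The extension also preserves spectral measures, because the double braiding of $Y\in\mathrm{Rep}(H)$ with $X$ is $\int\pi_Y(g)\otimes dP_X(g)$.

Extend $\Phi$ further to subobjects. These include $R=L^2(H)$, since the central object $\int\delta_hR\,\delta_h^{-1}dh$ is a multiple of $R$. The endomorphism algebra of $\Phi(R)$ is $L^\infty(H)$, acting through the degree. We may therefore identify $\Phi(R)$ with $R$.

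*Step 2: comparison of associators.* The unitary $m_X$ of (1.1) is given by the same formula for $\eta$ and for $\eta'$. Put
$$\theta_X=m_X^{-1}\,\Phi(m_X)\colon\Phi(X)\otimes R\to X\otimes R.$$
This is natural in $X$. In particular, it preserves the degree of the first factor. It also preserves the total degree, so it is a family of unitaries $\theta_X(h)\colon\Phi(X)\to X$. For $X=R$, it is multiplication by a function $\psi(g,h)$.

As a linear map, $m_{X\otimes X'}$ is $m_{X'}$ followed by $m_X$. As morphisms, the two differ by the associator. Transported to $(X\otimes X')_0\otimes R$, this associator lies in $B((X\otimes X')_0)\,\bar\otimes\,L^\infty(H)$, on which $\Phi$ is the identity. Applying $\Phi$, and writing $g,g'$ for the degrees of $X,X'$, we get
$$\eta(g,g',h)\,\theta_{X\otimes X'}(h)=\eta'(g,g',h)\;\theta_X(g'h)\otimes\theta_{X'}(h).\tag{5.1}$$
Naturality for $m_X$ gives $\theta_{X\otimes R}(h)=\psi(gg',h)\,\theta_X(g')$. So for $X'=R$, equation (5.1) becomes
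$$\eta(g,g',h)\,\psi(gg',h)\,\theta_X(g')=\eta'(g,g',h)\,\psi(g',h)\,\theta_X(g'h).\tag{5.2}$$

Taking $X=R$ shows that $\eta/\eta'$ is the coboundary of $\psi$ almost everywhere. By [Mo], we can change $\psi$ on a null set so that this holds everywhere. Thus $\psi$ is an isomorphism of gerbes. After composing with it, we may assume that $\eta=\eta'$ and $\psi=1$.

*Step 3: conclusion.* Now (5.2) says that $\theta_X(h)$ is essentially constant, and (5.1) says that the resulting natural unitary $\theta_X$ is monoidal. Since $\Phi$ is braided, $\theta_X$ intertwines the half-braidings of $\Phi(X)$ and $X$ at the underlying object of every central object. In particular it does so at $R$, and hence everywhere by Lemma 1.1. So $\theta$ is a monoidal isomorphism from $\Phi$ to the identity. ∎

**Theorem 5.2.** *Let $\langle G,\omega\rangle$ and $\langle H,\eta\rangle$ be multiplicative gerbes over second countable locally compact groups. The following are equivalent.*

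- **(a)** *They are Morita equivalent.*
- **(b)** *Their centers are braided equivalent.*
- **(c)** *$\langle H,\eta\rangle$ is isomorphic to the dual of $\langle G,\omega\rangle$ along a duality datum.*

*Moreover, every braided equivalence $\mathcal Z(G,\omega)\to\mathcal Z(H,\eta)$ is isomorphic to one induced by a Morita equivalence.*

*Proof.* Theorem 4.5 gives (c)⇒(a), and Proposition 1.3 gives (a)⇒(b).

Let $\Phi\colon\mathcal Z(G,\omega)\to\mathcal Z(H,\eta)$ be a braided equivalence. By Proposition 2.2, $\Phi^{-1}(\mathrm{Rep}(H))=\mathcal Z_L$ for a duality datum $(A,L)$. Let $\langle H_1,\eta_1\rangle$ be the dual along this datum, and let $\Psi\colon\mathcal Z(G,\omega)\to\mathcal Z(H_1,\eta_1)$ be the induced equivalence.

By Theorem 4.5(2), $\mathcal Z_L\subset\Psi^{-1}(\mathrm{Rep}(H_1))$. Both subcategories are Lagrangian, so they are equal. By Lemma 5.1, $\Phi\Psi^{-1}$ is induced by an isomorphism $\langle H_1,\eta_1\rangle\cong\langle H,\eta\rangle$. This proves (c) and the last assertion. ∎

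**Corollary 5.3.** *Suppose that all closed normal abelian subgroups of $G$ are discrete. Then every gerbe whose center is braided equivalent to $\mathcal Z(G,\omega)$ is a Pontrjagin dual of $\langle G,\omega\rangle$. If $G$ is also connected, for instance a connected semisimple Lie group, the duality is along a central subgroup. If $G$ has no nontrivial closed normal abelian subgroup, the center determines $\langle G,\omega\rangle$ up to isomorphism.*

*Proof.* In any duality datum, the map $L\to A$ is injective with dense image, and $A$ is discrete. So the map is bijective. Discrete normal subgroups of connected groups are central. If $A$ is trivial, then $\mathcal Z_L=\mathrm{Rep}(G)$ and Lemma 5.1 applies. ∎

## 6. Appendix: Symmetric structures

### 6.1. A measurable Eilenberg–Mac Lane theorem

Let $S$ be abelian, and let $c$ be a Borel braiding on the 2-group of $\langle S,\omega\rangle$. We say that $(\omega,c)$ *splits* if $s\mapsto\delta_s$ has a Borel monoidal structure taking the commutativity of $S$ to $c$.

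**Lemma 6.1.** *If $c(s,s)=1$ for all $s$, then $(\omega,c)$ splits.*

*Proof.* For discrete $S$ this is the theorem of Eilenberg and Mac Lane [JS, §3].

For the circle, $s\mapsto(s,c(\cdot,s))$ is a homomorphic section of $E(S,\omega)\to S$. By §2.2, the level is zero. We may then assume $\omega=1$, and $c$ is a continuous bicharacter of the circle, hence trivial.

The class of groups satisfying the lemma is closed under extensions. Indeed, the hypothesis makes $c$ symmetric. Given a splitting on a closed subgroup $N$, we can therefore form the quotient symmetric 2-group, in which each $\delta_n$, $n\in N$, is identified with the unit. A Borel section of $S\to S/N$ presents it by a pair on $S/N$ which satisfies the same hypothesis. A splitting of that pair pulls back to a splitting of $(\omega,c)$. So the lemma holds for $\mathbb R$ and for compact abelian Lie groups.

Let $S$ be compact. By [AM, Thm. B], the class of $\omega$ is inflated from a Lie quotient $S/N$. We may thus assume $\omega|_N=1$. Then $c|_N$ is a continuous bicharacter of a compact group, so it is trivial on an open subgroup $N'\subset N$. The pair splits on $N'$, and $S/N'$ is a Lie group, so the pair splits on $S$.

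Finally, every $S$ is an iterated extension of vector groups, compact groups and discrete groups. ∎

### 6.2. Fibre functors

**Lemma 6.2.** *Let $F$ be a faithful tensor functor from $\mathrm{Rep}(H)$ to Hilbert spaces.*

1. *If $F$ takes the braiding of $Y\otimes Y$ to minus the flip, then $Y=0$.*
2. *If $F$ takes all braidings to flips, then it is isomorphic to the forgetful functor.*

*Consequently, every braided equivalence $\mathrm{Rep}(H)\to\mathrm{Rep}(H')$ is induced by an isomorphism of topological groups.*

*Proof.* Let $V_Y\colon\lambda\otimes Y\to\lambda\otimes Y_0$ be the Fell unitary, $(V_Y\xi)(h)=\pi_Y(h)^{-1}\xi(h)$, and put $W_Y=F(V_Y)$. Naturality of $V$ for the braiding of $Y\otimes Y'$ gives
$$W_{Y'}^{13}W_Y^{12}=\pm W_Y^{12}W_{Y'}^{13},$$
with the minus sign in (1) and the plus sign in (2). By unitarity, the same relation holds with $W_{Y'}$ replaced by its adjoint. Consider the slices of the $W_Y$, which are operators on $F(\lambda)$.

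In case (1), every slice $x$ of $W_Y$ satisfies $xx^*=-x^*x$, so it vanishes. Hence $Y=0$.

In case (2), the slices generate an abelian von Neumann algebra. Naturality of $V$ for the morphism $V_Y$ gives
$$W_\lambda^{12}W_Y^{23}=V_Y^{23}W_\lambda^{12}W_Y^{13}.\tag{6.1}$$
Take $Y=\lambda$ and disintegrate over the first leg. Almost every fibre of $W_\lambda$ is a unitary $F(\lambda)\to L^2(H)$ identifying $W_\lambda$ with $V_\lambda$. Fix one such identification.

The slices of $W_\lambda$ now generate the maximal abelian algebra $L^\infty(H)$. So each $W_Y$ is a function on $H$, and (6.1) reads $W_Y(hh')=\pi_Y(h')^{-1}W_Y(h)$ almost everywhere. Therefore $W_Y(h)=\pi_Y(h)^{-1}w_Y$ for a unique unitary $w_Y\colon F(Y)\to Y_0$. Uniqueness makes $w$ natural and monoidal.

By (2), a braided equivalence commutes with the forgetful functors up to monoidal isomorphism. By Tatsuuma duality [Ta], $H$ is the topological group of unitary monoidal automorphisms of the forgetful functor. This gives the last assertion. ∎
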